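\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Counting radii of compact disc packings]{The number of configurations of radii in compact packings with discs of $n$ sizes grows less than doubly exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52C15, Secondary: 52C26, 11G50}

\begin{abstract}
A packing of the plane by discs is compact if its contact graph is a triangulation. Messerschmidt proved that, up to scaling, only finitely many sets of $n$ radii occur in such packings. We prove that their number is at most $\exp\exp(O(n^{2/3}\log n))$, and that the ratio of the largest radius to the smallest obeys the same bound. We also show that the ratios of the radii generate a number field of degree at most $\exp(n^{O(1)})$. No periodicity is assumed.
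\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a family of closed discs in the plane with disjoint interiors and exactly $n$ distinct radii $r_0<\dots<r_{n-1}$. We call $P$ a \emph{compact $n$-packing} if the segments joining the centers of tangent discs triangulate the plane, so that each disc is surrounded by a corona of successively tangent neighbors. Put
\[
\Pi_n:=\{(r_0,\dots,r_{n-1}):\text{these are the radii of a compact $n$-packing and } r_{n-1}=1\}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge2$,
\[
|\Pi_n|\le\exp\exp\bigl(Cn^{2/3}\log n\bigr),
\]
and every compact $n$-packing satisfies $r_{n-1}/r_0\le\exp\exp(Cn^{2/3}\log n)$.
\end{thm}

In particular, for every $a>1$, both quantities are eventually smaller than $\exp(a^n)$.

We recall what was known. Kennedy \cite{Ken} found that $|\Pi_2|=9$. Messerschmidt \cite{Mes3} bounded $|\Pi_3|$, and Fernique, Hashemi and Sizova \cite{FHS} showed that $|\Pi_3|=164$. The closest earlier result is Messerschmidt's theorem \cite{Mes} that $\Pi_n$ is finite for every $n$. Its proof is non-constructive and gives no bound. The same holds for its partial extension to higher dimensions by Kikianty and Messerschmidt \cite{KM}. The opposite extremal problem, how close to $1$ the ratio $r_{n-1}/r_0$ can be, is treated by Zhang \cite{Zha}.

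\medskip

As in \cite{FHS,Mes}, the task is to bound the ratios of the radii, since suitable coronas then determine the radii. These papers control each ratio $r_{j+1}/r_j$ through the smaller sizes. Even if each such step only squared the bound already obtained, the outcome would be doubly exponential in $n$. We therefore treat about $n^{1/3}$ sizes in a single step.

The mechanism is arithmetic. A sum of many tiny angles $\theta$ cannot equal $2\pi$ if the numbers $e^{i\theta}$ have small degree and small height. Three difficulties stand in the way of using this. The degree must be bounded independently of the lengths of the coronas. So must the heights, across a whole block of sizes. Finally, a large disc may also have large neighbors, and then its tiny angles do not add up to $2\pi$.

\medskip

Section~\ref{sec:prelim} contains elementary geometry and the results that we quote. In Section~\ref{sec:merge} we meet the first difficulty: the ratios of the radii generate a field of degree at most $\exp(n^{O(1)})$ (Theorem~\ref{thm:degree}). The proof applies the maximum principle of \cite[Section~4]{Mes} to small discs only.

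Section~\ref{sec:height} proves the Bounded Height Lemma. It is modeled on the theorems of Bombieri, Masser and Zannier \cite{BMZ} and of Habegger \cite{Hab,HabEff}. From the latter we take the scheme of an auxiliary function followed by descent on subvarieties. We need a version for approximate relations with a good constant, and we obtain it from the positivity of the Jacobian of the angle sums.

Section~\ref{sec:cusp} proves the Cusp Lemma, which meets the third difficulty by bounding the length of the channel between two large tangent discs. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. We do not claim that its bound is sharp; Remark~\ref{rem:last} explains what is missing for a bound $\exp(n^{O(1)})$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $P$ is a compact $n$-packing, and
\[
R:=r_{n-1}/r_0,\qquad G:=200n.
\]
A disc of radius $r_j$ has \emph{label} $j$. We call $j$ a \emph{gap} if $r_{j+1}\ge Gr_j$. Discs are identified with vertices of the triangulation, and a \emph{triangle} is one of its faces. All constants implied by $O(\cdot)$ are absolute.

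\subsection{Angles}
For mutually tangent discs of radii $a,b,c$, the angle $\theta$ at the first center satisfies $\sin^2(\theta/2)=bc/((a+b)(a+c))$. Hence $z=e^{i\theta}$ is a simple root of
\begin{equation}\label{eq:z}
(a+b)(a+c)(z^2+1)-2(a^2+ab+ac-bc)z=0.
\end{equation}
If $b,c\ge a/M$ with $M\ge1$, then $\theta\ge1/M$. In particular, every disc has at most $2\pi R$ neighbors. If $b,c\le\rho$, then $\theta\le\pi\rho/a$.

If the logarithms of the radii $a_1,a_2,a_3$ move with velocities $f_1,f_2,f_3$, the angles have derivatives
\begin{equation}\label{eq:der}
d\theta_j(f)=\sum_{l\ne j}\kappa_{jl}(f_l-f_j),\qquad
\kappa_{jl}=\kappa_{lj}=\frac1{a_j+a_l}\sqrt{\frac{a_1a_2a_3}{a_1+a_2+a_3}}>0.
\end{equation}
This symmetry is classical, see \cite{CdV}.

\subsection{Discs of very different sizes}

\begin{lem}\label{lem:three}
Three discs with disjoint interiors and radii at least $r$ cannot all come within distance $r/7$ of one point.
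\end{lem}

\begin{proof}
Otherwise we may shrink them to radius $r$ and keep this property. Their centers then lie in a disc of radius $8r/7$, so two of them are at distance at most $8\sqrt3\,r/7<2r$.
\end{proof}

\begin{lem}\label{lem:many}
Let $\Gamma\ge20$, and suppose that no radius of $P$ lies in $(r,\Gamma r)$. A disc $D$ of radius at least $\Gamma r$ with a neighbor of radius at most $r$ has at least $\Gamma/20$ neighbors.
\end{lem}

\begin{proof}
Otherwise a maximal run of consecutive neighbors of radius at most $r$ has diameter less than $\Gamma r/10$. By Lemma~\ref{lem:three} it is not flanked by two distinct discs, so it contains all neighbors of $D$ but at most one. Then all tangency points of $D$ lie within $\Gamma r/10$ of a single neighbor. So does the center of $D$, which is in their convex hull. This is impossible.
\end{proof}

\subsection{Heights}
We write $h(\cdot)$ for the absolute logarithmic Weil height of an algebraic number or a projective point, and use its basic properties \cite[Chapter~1]{BG} freely. For real $\theta$ with $e^{i\theta}$ algebraic, put $\|\theta\|:=h(e^{i\theta})$. This is a seminorm over $\Q$ that vanishes on $\pi\Q$. For a triangle, or triple of radii, $t=(a,b,c)$ with algebraic ratios, put
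\[
H(t):=1+h(a:b:c).
\]
By \eqref{eq:z}, each angle $\theta$ of $t$ satisfies
\begin{equation}\label{eq:angleheight}
\|\theta\|\le2h(a:b:c)+\log16\le3H(t).
\end{equation}

The \emph{height} of a system of polynomials is that of the projective point formed by $1$ and all the coefficients. We quote three results.
\begin{enumerate}
\item[(A)] (B\'ezout inequalities, \cite{Hei} and \cite[Section~2]{KPS}.) For a system over $\overline\Q$ in $N$ variables, with degrees at most $\delta\ge2$ and height at most $\eta\ge1$, the degrees of the irreducible components of the zero set add up to at most $\delta^N$. An isolated zero has degree at most $\delta^N$ over the field of coefficients, and its coordinates have height at most $\delta^{O(N)}\eta$.
\item[(B)] (Chardin \cite{Cha}.) On an irreducible affine variety of dimension $k$ and degree $D$, the polynomials of degree at most $L$ span a space of dimension at most $D\binom{L+k}{k}$.
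\item[(C)] (A weak form of Dobrowolski's theorem \cite{Dob}.) There is an absolute $c_1\in(0,1)$ such that $h(\alpha)\ge c_1/d^2$ whenever $\alpha\ne0$ has degree at most $d$ and is not a root of unity.
\end{enumerate}

\section{Classes of radii and the degree of a compact packing}\label{sec:merge}

In this section we determine the radii by repeatedly merging groups of labels whose ratios are already known. Angles that are already known enter the next equations only as coefficients, and so do not raise their degree.

\begin{defn}
Let the labels be partitioned into \emph{classes}. A triangle is \emph{pure} if its vertices are in one class, and \emph{mixed} otherwise. A disc is \emph{active} if it has a neighbor in another class or, equivalently, is a vertex of a mixed triangle.
\end{defn}

\begin{lem}\label{lem:closed}
Suppose that some active disc has radius at most $\rho$, and none has radius in $(\rho,G\rho)$. Then there is a finite, non-empty, connected set $U$ of active discs of radius at most $\rho$ with the following property. Of the classes of the discs in $U$ and of their neighbors, all but at most one occur in $U$.
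\end{lem}

\begin{proof}
Call an active disc small if its radius is at most $\rho$, and large otherwise. Let $\mathcal C$ be a connected component of the graph of small active discs. For $D\in\mathcal C$ there is $j<n$ such that the balls about $D$ of radii $j$ and $j+1$ in this graph contain the same classes. Let $U(D)$ be the first of these balls. It has the required property unless it is adjacent to two large active discs of different classes. Suppose that this happens for every $D\in\mathcal C$.

These two discs come within $2n\rho$ of the center of $D$. By Lemma~\ref{lem:three}, no third large disc comes within $3n\rho$ of it. Hence the two discs are the same pair $A,B$ for all $D\in\mathcal C$, and no other large active disc is adjacent to $\mathcal C$. Let $Z$ be the set of points within $3n\rho$ of both $A$ and $B$. It is bounded and convex, it contains the discs of $\mathcal C$, and it contains neither the center of $A$ nor that of $B$. In particular, $\mathcal C$ is finite.

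Call an edge \emph{cut} if exactly one of its ends is in the class of $A$. A triangle has zero or two cut edges; in the latter case join their tangency points by a segment. This produces disjoint simple polygonal curves. Take a path from $A$ to $B$ through $\mathcal C$. It has an odd number of cut edges.

A mixed triangle with a vertex in $\mathcal C$ has all its vertices in $\mathcal C\cup\{A,B\}$. So a curve that crosses the path, followed in either direction, crosses only edges incident to $\mathcal C$ until it closes up or reaches the edge $AB$. In either case it is a closed curve contained in $Z$. It does not separate the centers of $A$ and $B$, and therefore crosses the path an even number of times. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:merge}
In the situation of Lemma~\ref{lem:closed}, let $r$ be the smallest radius of an active disc. Suppose that the ratios of radii within each class lie in a number field $F$ and have height at most $h_0\ge1$. Then two or more classes can be merged so that the ratios within each class lie in an extension of $F$ of degree at most $(2\rho/r)^{n^{O(1)}}$ and have height at most $(2\rho/r_0)^{n^{O(1)}}h_0$.
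\end{lem}

\begin{proof}
Adjoin to $F$ the numbers $e^{i\theta}$ for the angles of pure triangles. This costs a factor of at most $2^{n^3}$ in the degree. Let $V$ be the set of classes of the discs in $U$ and their neighbors. Then $|V|\ge2$, and there is $c_0\in V$ such that all other classes of $V$ occur in $U$.

Choose a reference radius in each class. For $c\in V\setminus\{c_0\}$, take an unknown $y_c$ for the ratio of the reference radii of $c$ and $c_0$. For each of the at most $n^3$ kinds of angle in mixed triangles at discs of $U$, take an unknown $z$, subject to \eqref{eq:z}. For $v\in U$, the angle sum at $v$ gives an equation
\begin{equation}\label{eq:corona}
\prod z=\gamma_v,
\end{equation}
where the product is over the mixed triangles at $v$ and $\gamma_v\in F$ accounts for the pure ones. The product has at most $2\pi\rho/r$ factors, and $h(\gamma_v)=O(h_0\rho/r_0)$.

Near the solution given by $P$, the $z$ are holomorphic functions of the $y_c$. Let $f\colon V\to\mathbb R$, with $f(c_0)=0$, solve the linearization of \eqref{eq:corona} in the variables $\log y_c$. By \eqref{eq:der}, if $f$ is maximal at a disc of $U$, it is maximal at all neighbors of that disc. As $U$ is connected, a positive maximum would spread to $c_0$. The same holds for $-f$, so $f=0$. Thus some $|V|-1$ of the equations \eqref{eq:corona}, together with the equations \eqref{eq:z}, have our solution as an isolated zero. Apply (A) and merge the classes of $V$.
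\end{proof}

\begin{thm}\label{thm:degree}
\begin{enumerate}
\item The ratios of the radii of $P$ and the numbers $e^{i\theta}$, for all angles $\theta$ of triangles, generate a number field of degree $d\le\exp(n^{O(1)})$.
\item Let $s$ be a gap, or $s=n-1$. There is a partition for which no disc of label at most $s$ is active, and the ratios within each class have height at most $(2r_s/r_0)^{n^{O(1)}}$.
\end{enumerate}
In particular, $H(t)\le(2R)^{n^{O(1)}}$ for every triangle $t$.
\end{thm}

\begin{proof}
Start from the partition into singletons and apply Lemma~\ref{lem:merge} fewer than $n$ times. For (1), as long as two classes remain there is an active disc, and there is an admissible $\rho\le G^nr$. At the end, adjoin the numbers $e^{i\theta}$. For (2), use $\rho=r_s$ as long as some disc of label at most $s$ is active.
\end{proof}

\section{The bounded height lemma}\label{sec:height}

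This section makes no reference to a packing. Let $m\ge2$. Consider at most $m$ positive algebraic radii, partitioned into classes so that the ratios within each class have height at most $h_0\ge1$. Give each ordered triple $t=(a_1,a_2,a_3)$ of these radii an integer weight $x_t\ge0$, and denote its angles by $\theta_{t,1},\theta_{t,2},\theta_{t,3}$. With $c$ running over the classes, put
\[
\Phi_c:=\sum_tx_t\sum_{j:\,a_j\in c}\theta_{t,j},\qquad\beta:=\sum_c\|\Phi_c\|.
\]
Thus $\beta$ measures how far the angle sums are from closing up.

\begin{lem}[The Bounded Height Lemma]\label{lem:BH}
There is $C_m=\exp(m^{O(m^2)})\ge3$, depending only on $m$, such that
\[
\sum_{t:\,H(t)>C_mh_0}x_tH(t)\le C_m\beta.
\]
\end{lem}

We prepare the proof with three lemmas. The first is known in the language of tropical geometry; for the Hodge-theoretic step compare \cite{Mik}. We write $u^e$ for the monomial with exponent $e\in\Z^N$ in the coordinates $u_1,\dots,u_N$ of $(\C^*)^N$.

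\begin{lem}\label{lem:trop}
Let $Y\subseteq(\C^*)^N$ be an irreducible subvariety of dimension $k\ge1$ and degree at most $D$. There is a finite set $\mathcal N$ of integer $k\times N$ matrices such that:
\begin{enumerate}
\item for $\nu\in\mathcal N$, monomials $u^e$ with distinct values of $\nu e$ are linearly independent on $Y$;
\item the $k\times k$ minors of each $\nu\in\mathcal N$ have absolute value at most $D$;
\item if $\tau_1,\dots,\tau_k$ are tangent vectors at a smooth point of $Y$, written in the coordinates $\log u_j$, then $\tau_1\wedge\dots\wedge\tau_k$ is a linear combination of the products $\nu_1\wedge\dots\wedge\nu_k$ of the rows of the matrices $\nu\in\mathcal N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth projective compactification of the smooth locus $Y^\circ$ whose boundary has simple normal crossings. At a point where $k$ boundary components $t_1=0,\dots,t_k=0$ meet, $u_j$ is a unit times $\prod_lt_l^{\nu_{lj}}$. Let $\mathcal N$ consist of these matrices.

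The lexicographically least exponent of a power series in $t_1,\dots,t_k$ defines a valuation of $\C(Y)$ with value group $\Z^k$, and its value on $u^e$ is $\nu e$. This gives (1). If the minor on a set $J$ of columns is non-zero, the $u_j$ with $j\in J$ are algebraically independent, and the absolute value of the minor is the ramification index over $\C(u_j:j\in J)$. This is at most the degree of the field extension, hence at most $D$. This gives (2).

For (3), take a rational linear form on $\bigwedge^k\C^N$ that kills all $\nu_1\wedge\dots\wedge\nu_k$. Let $\omega$ be the corresponding combination of the forms $d\log u_{j_1}\wedge\dots\wedge d\log u_{j_k}$ on $Y^\circ$. We must show that $\omega=0$, and we use the mixed Hodge structure on $H^k(Y^\circ)$ \cite[Section~3.2]{Del}. The class of $(2\pi i)^{-k}\omega$ is rational and lies in $F^k$, hence in $F^k\cap\overline{F^k}$. All $k$-fold residues of $\omega$ vanish, so the class also lies in $W_{2k-1}$. It is therefore zero. Global logarithmic forms inject into cohomology, so $\omega=0$.
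\end{proof}

Form a multigraph on the classes, in which each of the three sides of each triple $t$ with $x_t>0$ gives an edge $\epsilon$ of weight $x_\epsilon:=x_t$. For the next two lemmas, assume that this graph is connected and has at least two vertices. Consider only triples with $x_t>0$, and let $x_{\min}$ be the least weight.

Fix a class $c_0$. As coordinates $u_1,\dots,u_N$, with $N\le3m^3$, take the $y_c$ for $c\ne c_0$, defined as in Lemma~\ref{lem:merge}, and the $z_{t,j}$ for $j=2,3$. Let $\mathcal S_0$ be the system of the equations \eqref{eq:z} for the $z_{t,j}$. Let $p$ be its zero given by the actual radii and $z_{t,j}=e^{i\theta_{t,j}}$. Put $\|e\|:=h(p^e)$ for $e\in\Z^N$, and extend this to $\Q^N$ by homogeneity.

\begin{lem}\label{lem:det}
Let $Y$ be as in Lemma~\ref{lem:trop}, passing through $p$ and contained in the zero set of $\mathcal S_0$. There are $\nu\in\mathcal N$ and $e_1,\dots,e_k\in\Q^N$ with
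\[
|e_a|_\infty\le1,\qquad\|e_a\|\le\beta/x_{\min},\qquad|\det(\nu e_1,\dots,\nu e_k)|\ge(2D)^{-m^{O(m)}}.
\]
\end{lem}

\begin{proof}
Let $X=(X_t)$ be indeterminates. For a function $\lambda$ on the classes, let $e_X(\lambda)$ have entries $X_t(\lambda(a_j)-\lambda(a_1))$ at the coordinates $z_{t,j}$, and $0$ at the $y_c$. Since the angles of a triple add up to $\pi$,
\begin{equation}\label{eq:cut}
\|e_x(\lambda)\|\le\beta\quad\text{if $\lambda$ takes values in $\{0,1\}$.}
\end{equation}
Near $p$, the zero set of $\mathcal S_0$ is a graph over the $y_c$. For a complex function $f$ on the classes with $f(c_0)=0$, let $\tau(f)$ be the tangent vector at $p$ along which $\log y_c$ has velocity $f(c)$. Writing $f(\epsilon)$ for the difference of $f$ along an oriented edge, we get from \eqref{eq:der} the bilinear identity
\begin{equation}\label{eq:energy}
\langle e_X(\lambda),\tau(f)\rangle=-i\sum_\epsilon X_\epsilon\kappa_\epsilon\lambda(\epsilon)f(\epsilon),\qquad\kappa_\epsilon>0.
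\end{equation}

Take a spanning tree of maximal weight, with edges $\epsilon_1,\epsilon_2,\dots$ in order of non-increasing weight, oriented away from $c_0$. Let $\lambda_j$ be the indicator of the classes that $\epsilon_j$ separates from $c_0$ in the tree. Then $f=\sum_jf(\epsilon_j)\lambda_j$. By maximality, no edge on which $\lambda_j$ is non-constant is heavier than $\epsilon_j$. Hence
\begin{equation}\label{eq:tree}
|e_x(\lambda_j)|_\infty\le x_{\epsilon_j}.
\end{equation}

Take a limit of tangent spaces at smooth points of $Y$ tending to $p$. It has a basis $\tau(f_1),\dots,\tau(f_k)$ in echelon form: there are $l_1<\dots<l_k$ such that $f_a-\lambda_{l_a}$ is a combination of the $\lambda_j$ with $j>l_a$. By the Cauchy--Binet formula, the polynomial
\[
\Psi(X):=\det\Bigl(\sum_\epsilon X_\epsilon\kappa_\epsilon\overline{f_a(\epsilon)}f_b(\epsilon)\Bigr)_{a,b\le k}
\]
has non-negative coefficients, and that of $X_{\epsilon_{l_1}}\cdots X_{\epsilon_{l_k}}$ is positive. Lemma~\ref{lem:trop}(3) persists in the limit. Together with \eqref{eq:energy}, it shows that $\Psi$ is a linear combination of the polynomials
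\[
\Delta_{\mathbf j,\nu}(X):=\det\bigl(\nu e_X(\lambda_{j_1}),\dots,\nu e_X(\lambda_{j_k})\bigr),\qquad\nu\in\mathcal N,\quad j_a\ge l_a.
\]
These are forms of degree $k$ with integer coefficients bounded by $(Nk)^kD$, and the combination may be taken real.

Consider the real combinations of the $\Delta_{\mathbf j,\nu}$ in which every monomial has a non-negative coefficient and $X_{\epsilon_{l_1}}\cdots X_{\epsilon_{l_k}}$ has coefficient at least $1$. These conditions are at most $m^{3m}$ linear inequalities with integer coefficients, and a multiple of $\Psi$ satisfies them. By Cramer's rule, applied on a minimal face of the polyhedron, there is a solution of $\ell^1$-norm at most $(2D)^{m^{O(m)}}$. Evaluating at $X=x$, we find $\mathbf j$ and $\nu$ with
\[
(2D)^{m^{O(m)}}|\Delta_{\mathbf j,\nu}(x)|\ge\prod_ax_{\epsilon_{l_a}}\ge\prod_ax_{\epsilon_{j_a}}.
\]
By \eqref{eq:cut} and \eqref{eq:tree}, the vectors $e_a:=e_x(\lambda_{j_a})/x_{\epsilon_{j_a}}$ are as required.
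\end{proof}

\begin{lem}\label{lem:descent}
Let $H:=\max\{H(t):x_t>0\}$. There is $C'=\exp(m^{O(m^2)})\ge16$ such that $H\le C'h_0$ or $x_{\min}H\le C'\beta$.
\end{lem}

\begin{proof}
Let $H^*$ be the largest height of a coordinate of $p$, say $H^*=h(p_1)$. As $H\le4h_0+3H^*$, it suffices to prove the alternative for $H^*$.

Say that a system has \emph{complexity} $\delta\ge2$ if it contains $\mathcal S_0$, vanishes at $p$, and has degrees at most $\delta$ and height at most $\delta h_0$. The system $\mathcal S_0$ has complexity $m^{O(1)}$, and its zero set has dimension less than $m$ at $p$. We claim the following, for a suitable $\delta'=\delta^{m^{O(m)}}$.

\smallskip
\emph{Suppose that $H^*>\delta'h_0$ and $x_{\min}H^*>\delta'\beta$. If a system of complexity $\delta$ has positive dimension at $p$, then some system of complexity $\delta'$ has smaller dimension at $p$.}
\smallskip

Apply this fewer than $m$ times. Either the alternative holds at some stage, or $p$ becomes an isolated zero of a system of complexity $\exp(m^{O(m^2)})$, and then (A) bounds $H^*/h_0$. So the claim implies the lemma.

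To prove it, let $Y$ be a component through $p$ of the zero set in $(\C^*)^N$. It has dimension $k\ge1$ and degree at most $D:=\delta^N$. Take $\nu$ and $e_1,\dots,e_k$ from Lemma~\ref{lem:det}.

\emph{Step 1: an identity on $Y$.} For integers $1\le q\le Q$ put
\[
\mathcal B:=\Bigl\{\sum_as_ae_a:|s_a|\le Q\Bigr\},\qquad E_q:=\Z^N\cap(\mathcal B+[-q,q]^N),
\]
and let $V_q$ be the space of functions on $Y$ spanned by the $u^e$ with $e\in E_q$. The set $\nu\mathcal B$ is covered by the translates of $\nu[-1,1]^N$ by the points of $\nu E_1$. Each translate has volume at most $2^kN^kD$, by Lemma~\ref{lem:trop}(2). So Lemma~\ref{lem:trop}(1) gives
\[
\dim V_1\ge|\nu E_1|\ge Q^k\delta^{-m^{O(m)}}.
\]
After clearing denominators, (B) gives $\dim V_Q\le D(3N^2Q)^k$. Hence $\dim V_Q<2^J\dim V_1$ for an integer $J\le m^{O(m)}\log\delta$ independent of $Q$.

Choose $Q:=(9N)^J\le\delta^{m^{O(m)}}$. Then $\dim V_{9Nq}<2\dim V_q$ for some $q\le Q/(9N)$. The subspaces $V_q$ and $u_1^{8Nq}V_q$ of $V_{9Nq}$ therefore meet non-trivially. So there are Laurent polynomials $F_1,F_2$ with exponents in $E_q$ such that
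\begin{equation}\label{eq:aux}
F_1=u_1^{8Nq}F_2\ \text{ on }Y,\qquad F_2\not\equiv0\ \text{ on }Y.
\end{equation}

\emph{Step 2: the coefficients.} Choose $k$ coordinates that are algebraically independent on $Y$. Consider the points of $Y$ where these are roots of unity, and which are isolated zeros of the system once these $k$ values are prescribed. They are Zariski dense in $Y$, and by (A) their coordinates have height at most $\delta^{O(N)}h_0$. Evaluation at these points turns the identity in \eqref{eq:aux} into linear equations of height at most $\delta^{m^{O(m)}}h_0$ in $2|E_q|\le\delta^{m^{O(m)}}$ unknowns. By Cramer's rule, the solution space has a basis of vectors of projective height at most $\delta^{m^{O(m)}}h_0$. One of them has $F_2\not\equiv0$ on $Y$. We use this one, scaled so that a coefficient of $F_2$ is $1$.

\emph{Step 3: evaluation at $p$.} Take $\delta'\ge Q$, so that $Q\|e_a\|\le H^*$. Estimating at each place, we see that the projective point $(p^e)_{e\in E_q}$ has height at most
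\[
2Q\sum_a\|e_a\|+2q\sum_jh(p_j)\le4NqH^*.
\]
If $F_2(p)\ne0$, then \eqref{eq:aux} gives
\[
8NqH^*=h\bigl(F_1(p):F_2(p)\bigr)\le4NqH^*+\delta^{m^{O(m)}}h_0+\log|E_q|.
\]
For suitable $\delta'$ this contradicts $H^*>\delta'h_0$. Hence $F_2(p)=0$.

Clear the denominator of $F_2$ and add it to the system. Doing this for each of the at most $\delta^N$ components through $p$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BH}]
Suppose that a triple of positive weight has $H(t)>C'h_0$. Its component in the multigraph has at least two classes. Lemma~\ref{lem:descent}, applied to that component, gives a triple $t'$ with $0<x_{t'}H(t')\le C'\beta$. Replace $x_{t'}$ by $0$. By \eqref{eq:angleheight}, the new value of $\beta$ is at most $10C'\beta$. After at most $m^3$ repetitions, no triple of positive weight has $H(t)>C'h_0$. The removed terms add up to at most $(10C')^{m^3}$ times the original $\beta$, so we take $C_m:=(10C')^{m^3}$.
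\end{proof}

\section{The cusp lemma}\label{sec:cusp}

We return to the packing $P$. We first show that tiny angles of small height cannot cancel. This is in the spirit of the bounds for multiplicative relations of Loxton and van der Poorten \cite{LvdP}.

\begin{lem}\label{lem:tiny}
For $\eta\ge1$ there is $K=(2\eta)^{n^{O(1)}}\ge\max\{\eta,100\}$ with the following property. If $\theta$ is a sum of $\ell$ angles of triangles of $P$, each smaller than $1/K$ and each of seminorm at most $3\eta$, then $\|\theta\|\ge\ell/K$.
\end{lem}

\begin{proof}
Write $\theta=\sum_{j=1}^Ja_j\theta_j$ with $J\le n^3$ distinct angles, and put $a:=\max a_j\ge\ell/J$. With $d$ as in Theorem~\ref{thm:degree}, let $Q:=\lceil6J\eta d^2/c_1\rceil$. By Dirichlet's theorem there are integers $1\le q\le Q^J$ and $0\le b_j\le q$ with $|qa_j/a-b_j|\le1/Q$. One $b_j$ equals $q$, so $\varphi:=\sum b_j\theta_j$ satisfies $0<\varphi<JQ^J/K$.

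Take $K\ge2JQ^Jd^2/c_1$. A root of unity of degree at most $d$ has order at most $2d^2$, so $e^{i\varphi}$ is not a root of unity. By (C),
\[
\frac{c_1}{d^2}\le\|\varphi\|\le\frac qa\|\theta\|+\frac{3J\eta}Q\le\frac{JQ^J}{\ell}\|\theta\|+\frac{c_1}{2d^2}.\qedhere
\]
\end{proof}

We say that a gap $j$ \emph{has a cusp} if some triangle has exactly one vertex of label at most $j$. The point of the next lemma is that its bound involves $r_s$ and not $r_j$.

\begin{lem}[The Cusp Lemma]\label{lem:cusp}
Let $s\le j$ be gaps, and let $m\ge j-s+2$. If $j$ has a cusp, then
\[
r_{j+1}/r_j\le(2C_mr_s/r_0)^{n^{O(1)}}\log^2(2R).
\]
\end{lem}

\begin{proof}
Put $\rho:=r_j$ and $g:=r_{j+1}/r_j\ge400$. Call a disc \emph{small} if its radius is at most $\rho$. Use the partition of Theorem~\ref{thm:degree}(2) for $s$, and let $h_0=(2r_s/r_0)^{n^{O(1)}}$ be its height bound. Put $\eta:=C_mh_0$ and take $K$ from Lemma~\ref{lem:tiny}. We write $X\lesssim Y$ for $X\le K^{n^{O(1)}}Y$.

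The \emph{mass} of a set of triangles is the sum of their values $H(t)$. A triangle is \emph{high} if $H(t)>\eta$. Pure triangles are not high.

\emph{Step 1: the channel.} Let $t_0$ be a triangle with one small vertex and two other vertices $A,B$, of radii $r_A,r_B\ge g\rho$. Place the tangency point of $A$ and $B$ at the origin, with $A$ below and $B$ above the horizontal axis and $t_0$ on the right. Put
\[
r_*:=(1/r_A+1/r_B)^{-1},\qquad\xi_0:=3\sqrt{\rho r_*}\ge2\rho\sqrt g.
\]
Then $2\xi_0<\min\{r_A,r_B\}$. For $0<\xi\le2\xi_0$, let $\sigma_\xi$ be the vertical segment from $A$ to $B$ with abscissa $\xi$. Its length is at most $\xi^2/r_*\le36\rho$. Let $\Sigma$ be the union of these segments.

We claim that every triangle meeting $\Sigma$ has a small vertex, and has no vertices other than $A$, $B$ and small discs. This holds for $t_0$. Suppose that it holds for $t$, and that another triangle $t'$ shares a point of $\Sigma$ with $t$. This point is not on the edge $AB$, so $t$ and $t'$ share a small vertex whose center is within $2\rho$ of it. All discs of $t'$ then come within $3\rho$ of the point, and Lemma~\ref{lem:three} gives the claim for $t'$. As $\Sigma$ is connected, the claim follows.

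By Heron's formula, the altitude of $t_0$ over $AB$ is at most $2\sqrt{2\rho r_*}<\xi_0$. From now on all abscissas lie in $[\xi_0,2\xi_0]$, so each triangle meeting $\sigma_\xi$ has at least two small vertices. The \emph{trace} of a triangle is its part outside the interiors of $A$ and $B$. For these triangles the trace is connected, and its diameter is at most four times the largest radius of a small vertex.

Let $S(\xi)$ be the set of small vertices of triangles meeting $\sigma_\xi$. By the argument for the claim, it is connected, and it contains neighbors of $A$ and of $B$. Let $\mu(v)$ be the mass of the triangles at $v$, and put
\[
\psi(\xi):=\sum_{v\in S(\xi)}\mu(v).
\]
Since $S(\xi)$ has $O(R^2)$ elements, Theorem~\ref{thm:degree} gives
\begin{equation}\label{eq:crude}
1\le\psi(\xi)\le(2R)^{n^{O(1)}}.
\end{equation}

Fix $\xi<\xi'$ and put $b:=\psi(\xi)+\psi(\xi')$. Let $\mathcal T$ be the set of triangles whose trace lies in $\Sigma$ strictly between $\sigma_\xi$ and $\sigma_{\xi'}$. We will show that $\psi$ is on average much smaller than $b$ when $\xi'-\xi$ is large.

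\emph{Step 2: the angle sums nearly close up.} For a disc $v$, let $\beta_v$ be the seminorm of the sum of the angles at $v$ in triangles of $\mathcal T$. We show that
\begin{equation}\label{eq:boundary}
\sum_v\beta_v=O(b).
\end{equation}
If $v$ is small and not in $S(\xi)\cup S(\xi')$, then all or none of its triangles are in $\mathcal T$, so $\beta_v=0$. The remaining small discs have $\beta_v\le3\mu(v)$. It remains to treat $A$, the case of $B$ being symmetric.

Let $v\in S(\xi)$ be a neighbor of $A$. Take a simple path $A=v_0,v=v_1,\dots,v_k=B$ through $S(\xi)$, and let $w_l\in\C$ be the vector from the center of $v_l$ to that of $v_{l+1}$. The quotient $-w_l/w_{l-1}$ is a ratio of two sums of radii times $e^{i\theta}$, where $\theta$ is a sum of angles at $v_l$. Its height is therefore $O(\mu(v_l))$. Hence
\[
W:=\sum_lw_l/w_0=i(r_A+r_B)/w_0
\]
has height $O(\psi(\xi))$. If $\varphi$ is the argument of $w_0$, then $e^{2i\varphi}=-\overline W/W$, and so $\|\varphi\|=O(\psi(\xi))$. The same holds at $\xi'$.

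Consider the consecutive triangles at $A$, from one containing the foot of $\sigma_\xi$ to one containing the foot of $\sigma_{\xi'}$. Their angles at $A$ add up to the difference of two such arguments $\varphi$. The triangles of $\mathcal T$ at $A$ are obtained by omitting those that meet $\sigma_\xi\cup\sigma_{\xi'}$, which have mass at most $b$. Thus $\beta_A=O(b)$.

\emph{Step 3: few triangles are exceptional.} The mixed triangles of $\mathcal T$ involve only the radii $r_{s+1},\dots,r_j,r_A,r_B$, of which there are at most $m$. Normalize $r_0=1$, and let $x_t$ count the mixed triangles of each kind in $\mathcal T$. A pure triangle contributes $0$ or $\pi$ to the total angle at the discs of a class. So $\beta\le\sum_v\beta_v$ in Lemma~\ref{lem:BH}, and the high triangles of $\mathcal T$ have mass $O(C_mb)$.

Let $n_v$ be the number of triangles of $\mathcal T$ at $v$, and $\mu'_v$ the mass of the high ones among them. At most $2\pi K$ angles at $v$ are $1/K$ or larger. Apply Lemma~\ref{lem:tiny} to the other angles at $v$ in triangles of $\mathcal T$ that are not high. This gives
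\[
n_v\le2\pi K+\mu'_v+K(\beta_v+6\pi K\eta+3\mu'_v)\le\tfrac12K^4+K\beta_v+4K\mu'_v.
\]
Call $v$ \emph{heavy} if $n_v\ge K^4$. By \eqref{eq:boundary}, the sum of $n_v$ over the heavy discs is $\lesssim b$. \emph{Mark} each triangle of $\mathcal T$ that is high or has $A$, $B$ or a heavy disc as a vertex. As $b\ge1$, we have shown that
\begin{equation}\label{eq:marked}
\text{the mass, and hence the number, of the marked triangles is }\lesssim b.
\end{equation}

\emph{Step 4: the sum of the radii.} Put $I:=[\xi+20\rho,\xi'-20\rho]$. Call a small disc \emph{inner} if it or one of its neighbors belongs to $S(\zeta)$ for some $\zeta\in I$. Inner discs lie in $\Sigma$, at abscissas within $7\rho$ of $I$. For any such abscissa $\zeta$, all triangles at discs of $S(\zeta)$ belong to $\mathcal T$. We show that
\begin{equation}\label{eq:radii}
\text{the sum of the radii of the inner discs is }\lesssim\rho b.
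\end{equation}

Fix a radius $r\le\rho$ of $P$. Let $r'\ge r$ be the least radius such that $r'=\rho$ or the next radius is at least $20K^4r'$. Then $r'\lesssim r$. Call a disc \emph{fine} if its radius is at most $r'$, and \emph{coarse} otherwise. By Lemma~\ref{lem:many}, a triangle meeting $\Sigma$ at one of the above abscissas is marked if it has both a fine and a coarse vertex.

Start at an interior point of an inner disc of radius $r$, and move vertically down to the first point lying in a triangle with a coarse vertex. Such a point exists, since $A$ is coarse. It is either the starting point or lies also in a triangle with three fine vertices. In both cases, the triangle with the coarse vertex has a fine vertex whose center is within $2r'$ of the point, and so it is marked.

By \eqref{eq:marked}, the inner discs of radius $r$ therefore project to a subset of the horizontal axis of measure $\lesssim r'b$. As $\Sigma$ has width at most $36\rho$, their total area is $\lesssim\rho r'b\lesssim\rho rb$. Dividing by $\pi r$ and summing over $r$ gives \eqref{eq:radii}.

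\emph{Step 5: averaging.} An inner disc $v$ contributes to $\int_I\psi$ at most $8\mu(v)$ times the radius of $v^*$, the largest small disc among $v$ and its neighbors.

If $v$ has a marked triangle, then $\mu(v)$ is at most $K^4\eta+1$ times the mass of the marked triangles at $v$. By \eqref{eq:marked}, such discs contribute $\lesssim\rho b$ in total. If $v$ contributes and has no marked triangle, then $\mu(v)\le K^4\eta$, and $v^*$ is inner and not heavy. Each disc serves as $v^*$ for at most $K^4$ such $v$. By \eqref{eq:radii}, these also contribute $\lesssim\rho b$. So there is $L=K^{n^{O(1)}}\ge20$, independent of $\xi$ and $\xi'$, such that
\[
\int_{\xi+20\rho}^{\xi'-20\rho}\psi\le L\rho\bigl(\psi(\xi)+\psi(\xi')\bigr).
\]

If $\xi'-\xi>6L\rho$, it follows that there are points in $[\xi+L\rho,\xi+3L\rho]$ and in $[\xi'-3L\rho,\xi'-L\rho]$ at which the two values of $\psi$ add up to at most $b/2$. Start from $[\xi_0,2\xi_0]$ and repeat. Each repetition shortens the interval by at most $6L\rho$, and \eqref{eq:crude} allows only $n^{O(1)}\log(2R)$ repetitions. Hence $2\rho\sqrt g\le\xi_0\lesssim\rho\log(2R)$, which proves the lemma.
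\end{proof}

\section{Blocks of sizes and proof of the main result}\label{sec:main}

We now apply the Cusp Lemma to consecutive blocks of labels. A gap without a cusp needs to be treated only once.

\begin{lem}\label{lem:nocusp}
If the gap $j$ has no cusp, then $R\le(2r_j/r_0)^{n^{O(1)}}$.
\end{lem}

\begin{proof}
A triangle with all labels greater than $j$ can share edges only with triangles of the same kind. All triangles would then be of this kind, so there is none. Thus every triangle has at least two vertices of label at most $j$. By Theorem~\ref{thm:degree}(2), every triangle has $H(t)\le\eta:=(2r_j/r_0)^{n^{O(1)}}$. The angles at a disc of radius $r_{n-1}$ are at most $\pi r_j/r_{n-1}$, and their sum $2\pi$ has seminorm $0$. By Lemma~\ref{lem:tiny}, one of them is at least $1/K$. Hence $r_{n-1}\le\pi Kr_j$.
\end{proof}

\begin{thm}\label{thm:ratio}
Every compact $n$-packing satisfies $\log R\le\exp(O(n^{2/3}\log n))$.
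\end{thm}

\begin{proof}
Let $1\le w\le n$ be an integer, and put
\[
\Lambda_l:=\log(2C_{w+1}r_l/r_0)+\log\log(16R).
\]
Let $j^*$ be the least gap without a cusp, or $n-1$ if there is none. For $l<j^*$, put $l':=\min\{l+w,j^*\}$.

If $[l,l')$ contains no gap, then $r_{l'}\le G^nr_l$. Otherwise its least gap $s$ has $r_s\le G^nr_l$, and Lemma~\ref{lem:cusp} applies to every gap $j\in[l,l')$ with this same $s$ and with $m=w+1$. In both cases $\Lambda_{l'}\le n^{O(1)}\Lambda_l$. Also $\log R\le n^{O(1)}\Lambda_{j^*}$, by Lemma~\ref{lem:nocusp}. Therefore
\begin{equation}\label{eq:final}
\log R\le n^{O(n/w)}\bigl(\log C_{w+1}+\log\log(16R)\bigr).
\end{equation}
Take $w:=\lceil n^{1/3}\rceil$. Then both $n^{O(n/w)}$ and $\log C_{w+1}$ are at most $\exp(O(n^{2/3}\log n))$. Since $\log\log(16R)=O(1+\sqrt{\log R})$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
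It remains to count. Join two labels if discs with these labels are tangent, and take a spanning tree of this graph rooted at $n-1$. For each label $l\le n-2$, choose a disc of label $l$ that is tangent to a disc carrying the parent label. For every non-empty set of labels not containing $n-1$, one of the chosen coronas has its center in the set and a petal outside it. Their codes thus form a fundamental set in the sense of \cite[Definition~3.1]{Mes}. By \cite[Theorem~4.2]{Mes}, at most one assignment of positive radii with $r_{n-1}=1$ makes all their angle sums equal to $2\pi$.

As a function of the radii, each angle sum is determined by how often each of at most $n^2$ pairs of labels occurs as a pair of consecutive petals. These multiplicities are at most $2\pi R$. If $R_n$ is the bound on $R$ from Theorem~\ref{thm:ratio}, we obtain
\[
|\Pi_n|\le(2\pi R_n+1)^{n^3}\le\exp\exp\bigl(O(n^{2/3}\log n)\bigr).\qedhere
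\]
\end{proof}

\begin{rem}\label{rem:last}
It is natural to ask whether $R$ and $|\Pi_n|$ are at most $\exp(n^{O(1)})$, as the degree is by Theorem~\ref{thm:degree}. We have not been able to decide this. The only obstacle in our argument is the size of $C_m$, which comes from Lemmas~\ref{lem:det} and~\ref{lem:descent}. If Lemma~\ref{lem:BH} holds with $C_m=\exp(m^{O(1)})$, then \eqref{eq:final} with $w=n$ gives both bounds.
\end{rem}

\end{document}
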